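\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\bC{\mathbb{C}}\def\bQ{\mathbb{Q}}\def\bZ{\mathbb{Z}}\def\bP{\mathbb{P}}
\def\bV{\mathbb{V}}\def\bW{\mathbb{W}}\def\bF{\mathbb{F}}
\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}\def\cT{\mathcal{T}}\def\cM{\mathcal{M}}
\def\olM{\overline M}\def\SL{\mathrm{SL}}\def\PGL{\mathrm{PGL}}

\begin{document}

\title[Period mappings of Schoen's threefold and its quotients]{On the generic degree of the period mappings of Schoen's threefold and its quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\small
\noindent\textbf{Abstract. }We determine all Hodge partners of a very general member in three complete families of Calabi--Yau complete intersections in toric varieties, with $19$, $11$ and $7$ parameters. The first is Schoen's family, for which we prove the generic Torelli theorem with rational coefficients. For the other two, the integral polarized Hodge structure is shared by exactly two members, and these are not birational.
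\normalsize

\section{Introduction}

The generic Torelli problem asks whether a very general member of a family of projective manifolds is determined by its Hodge structure. For Calabi--Yau threefolds the period map is an immersion, so the problem is to compute its degree onto its image.

There are three versions of this problem. One can compare rational Hodge structures, or polarized integral Hodge structures, or allow only the isometries that come from parallel transport. The last two correspond to period maps with targets $G_\bZ\backslash D$ and $\Gamma\backslash D$, where $D$ is the period domain, $G_\bZ$ is the full integral symplectic group and $\Gamma$ is the monodromy group.

Positive answers are known for the quintic \cite{Voi99} and for one-parameter families such as its mirror \cite{Usu08}. Chen and Deng \cite{CD24} treated three two-parameter families of toric hypersurfaces, with target $\Gamma\backslash D$. In the other direction, Szendr\H{o}i \cite{Sze00} found non-isomorphic birational threefolds with the same Hodge structure in one family, and intersections of two Grassmannians give non-birational ones \cite{OR18,BCP20}. It is natural to ask whether a very general Calabi--Yau complete intersection in a toric variety is at least determined up to birational equivalence, and how to compute the degree when there are many parameters.

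We study three families. Fix $n\in\{1,2,3\}$, and let $S_1,S_2\to\bP^1$ be general rational elliptic surfaces with sections $P_1,P_2$ of order $n$. Translation by $(P_1,P_2)$ acts freely on the fiber product, and
\[
X(S_1,S_2)=(S_1\times_{\bP^1}S_2)/\langle(P_1,P_2)\rangle
\]
is a smooth Calabi--Yau threefold. We name the families $V_{(19,19)}$, $V_{(11,11)}$ and $V_{(7,7)}$ after their Hodge numbers. The first is Schoen's \cite{Sch88}, and the others are among the free quotients classified in \cite{BD08}. All three are locally complete, and their general members are Batyrev--Borisov complete intersections of codimension two. Write $S_i^*$ for the relatively minimal model of $S_i/\langle P_i\rangle$, with a generator of the kernel of the dual isogeny as its torsion section. It is a surface of the same kind as $S_i$.

\begin{theorem}\label{thm:rational}
Let $X=X(S_1,S_2)$ be very general in one of the three families, and let $X'$ be any member of the same family. Then the Hodge structures $H^3(X,\bQ)$ and $H^3(X',\bQ)$ are isomorphic if and only if $X'$ is isomorphic to one of
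\[
X(S_1,S_2),\qquad X(S_1^*,S_2),\qquad X(S_1,S_2^*),\qquad X(S_1^*,S_2^*).
\]
\end{theorem}

Computing a degree at the boundary is the strategy of \cite{Fri84,Usu08,CD24}. In \cite{CD24} one resolves the discriminant and lists the nilpotent cones, which is impractical with $19$ parameters. We show instead that the Hodge bundle is the polarization of a GIT quotient. Every correspondence preserving the Hodge structure is then finite over this quotient. Near a Tyurin degeneration we use the periods of anticanonical pairs, in the spirit of \cite{Loo81}, to show that such a correspondence preserves the threefolds along which $S_1$ and $S_2$ are fixed. These are copies of $\PGL_2$, on which the correspondence turns out to be linear.

The integral structure then gives the second main result.

\begin{theorem}\label{thm:degree}
\leavevmode
\begin{enumerate}
\item The period maps of $V_{(19,19)}$, $V_{(11,11)}$ and $V_{(7,7)}$ to $G_\bZ\backslash D$ have generic degree $1$, $2$ and $2$.
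\item In the last two cases a very general fiber consists of $X(S_1,S_2)$ and $X(S_1^*,S_2^*)$, and these threefolds are not birational.
\item The three period maps to $\Gamma\backslash D$ have generic degree $1$.
\end{enumerate}
\end{theorem}

The two threefolds in (2) are fibered in dual abelian surfaces. This mechanism was used in \cite{Bak09,Schn11} to relate Calabi--Yau threefolds in different deformation classes. Here the duality preserves the family.

\begin{corollary}
A very general Schoen threefold is determined within its family by its rational Hodge structure. The generic Torelli theorem for polarized integral Hodge structures fails, even up to birational equivalence, for Calabi--Yau threefolds that are Batyrev--Borisov complete intersections.
\end{corollary}

Our examples have codimension two. We do not settle the question for all toric hypersurfaces.

Section \ref{sec:back} constructs the families. Section \ref{sec:finite} proves the finiteness of Hodge correspondences, and Section \ref{sec:boundary} studies the boundary. Both theorems are proved in Section \ref{sec:degree}.

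\section{Background materials}\label{sec:back}

\subsection{Rational elliptic surfaces}
Define weights $a,b$, an exponent $k$ and a plane cubic $E(A,B)$ by the table
\[
\begin{array}{c|ccc|l}
n&a&b&k&E(A,B)\\ \hline
1&4&6&3&y^2=x^3-3Ax+2B\\
2&2&4&4&y^2=x^3+2Ax^2+\frac12(A^2-B)x\\
3&1&3&6&y^2+3Axy+\frac12(A^3-B)y=x^3.
\end{array}
\]
Put $N=ka=2b=a+b+2$ and $\delta=A^k-B^2$. The cubic is smooth if $\delta\ne0$, and nodal if $\delta=0$ and $(A,B)\neq0$. Let $\omega$ be its invariant differential. Let $P$ be the point $(0,0)$ of order $n$, or the origin of the group law if $n=1$.

We use the following classical facts on $\Gamma_1(n)$. The set $\{\delta\ne0\}$ is the moduli space of triples $(E,P,\omega)$. The \emph{scaling} $(A,B)\mapsto(\mu^aA,\mu^bB)$ replaces $\omega$ by $\mu^{-1}\omega$. There is an isomorphism of families
\begin{equation}\label{eq:fricke}
E(A,B)/\langle P\rangle\cong E(A,-B)
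\end{equation}
under which the kernel of the dual isogeny is $\langle P\rangle$. This is the Fricke involution.

Let $R\cong\bC^N$ be the space of pairs $r=(A,B)$ of binary forms of degrees $a,b$, and put $r^*=(A,-B)$. We call $r$ a \emph{cone} with vertex $\ell=0$ if $r=(A_0\ell^a,B_0\ell^b)\ne0$ for a linear form $\ell$ and constants $A_0,B_0$. If $\delta(r)\ne0$ and $r$ is not a cone, its Weierstrass surface has only Du Val singularities. The minimal resolution is a rational elliptic surface $S(r)$. In a family, these resolutions can be performed simultaneously after a finite local base change \cite{Art74}.

Let $R^\circ\subset R$ be the set where $\delta(r)$ has $N$ distinct roots. There $A$ and $B$ are coprime. For $n=1$ the singular fibers have type $I_1$. For $n>1$ they have type $I_1$ over the roots of $A^{k/2}+B$ and type $I_n$ over those of $A^{k/2}-B$. Translation by $P$ permutes the components of each $I_n$ cyclically.

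For $n=1$ the next lemma is known; see \cite{Vak01}.

\begin{lemma}\label{lem:disc}
The map $r\mapsto\delta(r)$ is an immersion on $R^\circ$. If $r$ is general, $r'\in R^\circ$, and $\delta(r')$ has the same roots as $\delta(r)$, then $r'$ is a scaling of $r$ or of $r^*$.
\end{lemma}
\begin{proof}
The differential is $(\dot A,\dot B)\mapsto kA^{k-1}\dot A-2B\dot B$. It is injective because $A,B$ are coprime and $b>a$. Its image is the degree $N$ part of the ideal $(A^{k-1},B)$. This ideal is a complete intersection of socle degree $N$, so by Macaulay duality it is determined by that part.

Scale $r'=(A',B')$ so that $\delta(r')=\delta(r)$. This is a smooth point of $\overline{\delta(R)}$, so the two differentials have the same image and the two ideals agree. As $(k-1)a>b$, we get $B'=cB$, and hence
\[
A'^k-A^k=(c^2-1)B^2.
\]
Suppose $c^2\ne1$. The forms $A'-\zeta A$ with $\zeta^k=1$ are then pairwise coprime, so each is the square of a factor of $B$. This is impossible if $a=1$. If $a\ge2$, it puts $A$ in one of finitely many two-dimensional subspaces determined by $B$, contrary to generality. Thus $r'=(\zeta A,\pm B)$. Scaling by a suitable $N$-th root of unity makes $\zeta=1$.
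\end{proof}

For $n=1$, scaling by $\sqrt{-1}$ takes $r$ to $r^*$.

\subsection{The three families}
Let $U\subset R^\circ\times R^\circ$ be the set of $u=(r_1,r_2)$ for which $\delta_1=\delta(r_1)$ and $\delta_2=\delta(r_2)$ are coprime. The fiber product $\widetilde X_u=S(r_1)\times_{\bP^1}S(r_2)$ is a smooth simply connected Calabi--Yau threefold \cite{Sch88}. Translation by $(P_1,P_2)$ acts freely, since one factor of each fiber is smooth. It preserves the form
\[
\Omega_u=\omega_1\wedge\omega_2\wedge ds,
\]
where $s$ is the affine coordinate on $\bP^1$. The quotients $X_u$, for $u\in U$, are the members of our family.

The group $G=\SL_2\times\bC^*\times\bC^*$ acts on $R\times R$ by change of coordinate and by the two scalings. Put $M=U/G$. The moduli space $\cM$ of the family is the quotient of $M$ by the exchange of $r_1$ and $r_2$. The degrees in Theorem \ref{thm:degree} refer to $\cM$, and $\Gamma$ includes the monodromy coming from this exchange.

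\subsubsection{Toric models}
For $n=1$, a general $S(r)$ is a pencil of plane cubics. For $n=3$ and $n=2$ consider the pencils
\[
\alpha x^3+\beta y^3+\gamma z^3+\epsilon xyz=0,\qquad
\alpha x^2y^2+\beta x^2+\gamma y^2+\theta+\epsilon xy=0
\]
in $\bP^2$ and $\bP^1\times\bP^1$, whose coefficients are general linear forms on the base. The automorphisms $\mathrm{diag}(1,\zeta_3,\zeta_3^2)$ and $(x,y)\mapsto(-x,-y)$ have no fixed points on the smooth fibers, so they are translations. The reduced discriminants are
\[
c(\epsilon^3+27c)\ \text{ with }c=\alpha\beta\gamma,\qquad
c(q^2-64c)\ \text{ with }c=\alpha\beta\gamma\theta,
\]
where $q=\epsilon^2-4\alpha\theta-4\beta\gamma$. The pairs $(c,\epsilon)$ and $(c,q)$ are general. For the latter, given $c$ and $q$, rescale the factors of $c$ to make $q+4\alpha\theta+4\beta\gamma$ a square. So these pencils give the general $S(r)$.

Consequently a general $X_u$ is a general complete intersection of two divisors in
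\[
\bP^1\times\bP^2\times\bP^2,\qquad \bP^1\times(\bP^1)^4/\mu_2,\qquad \bP^1\times(\bP^2\times\bP^2)/\mu_3
\]
for $n=1,2,3$ respectively. Both linear systems are base point free and contain complementary parts of the toric boundary. They therefore form a nef partition in the sense of \cite{BB96}.

\subsection{Hodge theory}
Let $\bV$ be the variation of Hodge structure on $U$ with fibers $H^3(X_u,\bQ)$. For fixed $u$, let $j:C\hookrightarrow\bP^1$ be the complement of the $2N$ critical values. Let $\bW$ be the local system on $C$ whose fiber is the tensor product of the groups $H^1$ of the two elliptic curves.

\begin{lemma}\label{lem:coh}
We have $H^3(X_u,\bQ)=H^1(\bP^1,j_*\bW)$, and this group restricts to zero on every fiber. Moreover $h^{2,1}(X_u)=2N-5$, and for $n>1$
\begin{equation}\label{eq:cover}
H^3(\widetilde X_u,\bQ)\cong H^3(X_u,\bQ)\oplus\bigoplus_x H^1(E_x,\bQ)(-1)^{\oplus(n-1)}.
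\end{equation}
Here $x$ runs over the points where one surface has a fiber of type $I_n$, and $E_x$ is the fiber of the other.
\end{lemma}
\begin{proof}
Use the Leray spectral sequence of $\widetilde X_u\to\bP^1$, which respects Hodge structures \cite{Zuc79}. We have $H^2(R^1)=0$ and $H^1(R^2)=H^1(j_*\bW)$. The sections of $R^3$ have punctual support and give the sum in \eqref{eq:cover}. Translation acts trivially on $\bW$, and has no invariants on that sum because it permutes the components of $I_n$ cyclically. Each local monodromy of $\bW$ has invariants of codimension two, so $b_3(X_u)=4N-8$.
\end{proof}

The Euler characteristic of $X_u$ is zero, so $h^{1,1}=h^{2,1}$.

We use the following observation several times. Let $Y\to\bP^1$ be a compact complex manifold with connected semistable fibers and $H^1(Y,\mathcal O)=0$. Consider a first order deformation of this fibration.
\begin{itemize}
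\item[$(\ast)$] If the deformation of $Y$ is trivial, then the critical values move by an infinitesimal automorphism of $\bP^1$.
\end{itemize}
Indeed, the line bundle of a fiber deforms uniquely, and its two sections define the fibration.

By $(\ast)$ for $\widetilde X_u$ and Lemma \ref{lem:disc}, the kernel of the Kodaira--Spencer map at $u$ lies in the tangent space of the $G$-orbit. Its rank is therefore $2N-5=h^{2,1}$, and the family is locally complete.

\section{Finiteness of Hodge correspondences}\label{sec:finite}

\subsection{The compactification}
The two scalings define a bigrading of $\bC[R\times R]$. Let $\olM$ be the Proj of the ring generated by the $\SL_2$-invariants of bidegrees $(d,d)$. It is a normal projective GIT quotient, with ample $\bQ$-line bundle $L$ of bidegree $(1,1)$. For $r\neq0$ and $x\in\bP^1$ put
\[
o_x(r)=\min\left(\frac{\mathrm{ord}_xA}{a},\frac{\mathrm{ord}_xB}{b}\right)\in[0,1].
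\]

\begin{lemma}\label{lem:git}
A pair $(r_1,r_2)$ is semistable if and only if $r_1,r_2\ne0$ and $o_x(r_1)+o_x(r_2)\le1$ for all $x$. It is stable if these inequalities are strict.
\end{lemma}
\begin{proof}
Apply the Hilbert--Mumford criterion to the group $\SL_2\times\{(\mu,\mu^{-1})\}$. A one-parameter subgroup is described by a point $x$ and integers $m\ge0$ and $l$. It contracts $r_1$ to zero if and only if $m(2o_x(r_1)-1)+l>0$, and $r_2$ if and only if $m(2o_x(r_2)-1)-l>0$. A limit exists if and only if the weak inequalities hold. Adding the two conditions gives the result.
\end{proof}

In particular $U$ consists of stable points, and $M$ is open in $\olM$.

\subsection{The Hodge norm}

\begin{lemma}\label{lem:norm}
Let $u(\tau)$ be a holomorphic arc in $R\times R$, with $u(0)$ semistable and $u(\tau)\in U$ for $\tau\ne0$. Then $\log\|\Omega_{u(\tau)}\|=o(\log|\tau|)$.
\end{lemma}
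\begin{proof}
Put $|(A,B)|=\max(|A|^{1/a},|B|^{1/b})$, and let $v(A,B)$ be the area of $(E(A,B),\omega)$. Scaling by $\mu$ multiplies $v$ by $|\mu|^{-2}$. On the compact set $|(A,B)|=1$ the curves are at worst nodal, so there
\[
1\lesssim v\lesssim 1+\big|\log|\delta|\big|.
\]
Represent points of $\bP^1$ by unit vectors $x$. Up to a constant,
\[
\|\Omega_u\|^2=\int_{\bP^1}v(r_1(x))\,v(r_2(x))
\]
for the Fubini--Study measure. This is bounded below along the arc.

The resultant of $A_i$ and $B_i$ gives $|r_i(x)|\gtrsim|\tau|^K$ for some $K$. Hence for every $\varepsilon>0$
\[
v(r_i(x))\lesssim|\tau|^{-K\varepsilon}\,|r_i(x)|^{\varepsilon-2}\Big(\big|\log|\tau|\big|+\big|\log|\delta_i(x)|\big|\Big).
\]
Every $L^p$-norm of $\log|\delta_i|$ with $p<\infty$ is $O(\log|\tau|)$. By H\"older's inequality, it suffices to bound $\int(|r_1||r_2|)^{-c}$ uniformly in $\tau$ for each $0<c<2$.

Near a point $x_0$, bound $|r_i|$ below using whichever of $A_i,B_i$ computes $o_{x_0}(r_i(0))$, and factor this form. The integrand is then at most a constant times $\prod_j|s-s_j(\tau)|^{-c_j}$. By Lemma \ref{lem:git} we have $\sum c_j\le c<2$. Another application of H\"older's inequality bounds the integral independently of the $s_j$.
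\end{proof}

\subsection{Correspondences}

\begin{definition}
Let $Y$ be a smooth irreducible quasi-projective variety with two morphisms to $U$, the first dominant. Suppose that the two pullbacks of $\bV$ are isomorphic as rational variations of Hodge structure. The closure $Z\subset\olM\times\olM$ of the image of $Y$ is called a \emph{Hodge correspondence}. Its projections are denoted by $p$ and $p'$.
\end{definition}

By \cite{CDK95}, the locus of Hodge classes in $\mathrm{Hom}(\mathrm{pr}_1^*\bV,\mathrm{pr}_2^*\bV)$ is a countable union of algebraic varieties, each finite over $U\times U$. Hence if $u$ is very general and $H^3(X_u,\bQ)\cong H^3(X_{u'},\bQ)$, then $([u],[u'])$ lies on a Hodge correspondence.

\begin{prop}\label{prop:finite}
Both projections of a Hodge correspondence are finite and surjective.
\end{prop}
\begin{proof}
Choose a smooth projective completion $\overline Y$ to which both maps to $\olM$ extend. Let $I$ be a power of the discriminant of $\delta_1\delta_2$, of sufficiently divisible bidegree $(d,d)$. Then $I\cdot\Omega^{\otimes d}$ is a nowhere zero $G$-invariant section of $(F^3)^{\otimes d}$ on $U$. The ratio of its two pullbacks is a nowhere zero holomorphic function $h$ on $Y$.

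The isomorphism of variations and its inverse are flat Hodge classes, so they have constant Hodge norm. An arc in $\olM$ lifts to the semistable locus after base change. Apply Lemma \ref{lem:norm} to arcs transverse to the boundary of $\overline Y$. It shows that $h$ is rational, and that its divisor is the difference of the two pullbacks of $\mathrm{div}(I)$.

Thus $p^*L$ and $p'^*L$ are numerically equivalent on $Z$. A curve contracted by one projection would be contracted by both, which is absurd. Finally $p$ is dominant, so $\dim Z=\dim\olM$.
\end{proof}

Since $\olM$ is normal, $p$ and $p'$ satisfy going-down. Each component of the preimage of a subvariety maps onto it, and a curve germ lifts, after base change, through any point above its center.

\section{Degenerations of the three families}\label{sec:boundary}

Let $\cC\subset\olM$ be the divisor defined by the resultant of $\delta_1$ and $\delta_2$. At a general point of each of its components, $r_1,r_2\in R^\circ$ and there is exactly one common root. Let $\cT\subset\olM$ be the image of the pairs of cones with distinct vertices. Such pairs have closed orbits in the semistable locus. The set $\cT$ is closed, irreducible, of dimension at most two, and not contained in $\cC$. A semistable pair in which one member is a cone degenerates to a pair of cones, so it maps to $\cT$.

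\subsection{The conifold divisor}
Fix $r_1,r_2\in R^\circ$. By Lemma \ref{lem:git} there is a morphism
\begin{equation}\label{eq:iota}
\iota:\bP^3=\bP(\mathrm{End}\,\bC^2)\longrightarrow\olM,\qquad \varphi\longmapsto(r_1,r_2\circ\varphi).
\end{equation}
It is finite, because $\iota^*L=\mathcal O(1)$. The preimage of $\cT$ is the quadric $\det\varphi=0$, whose complement is $\PGL_2$. The preimage of $\cC$ is the union of the $N^2$ planes
\[
\Pi_{xy}=\{\varphi:\varphi(x)\subset y\},
\]
where the lines $x,y\subset\bC^2$ are roots of $\delta(r_1)$ and $\delta(r_2)$.

\begin{lemma}\label{lem:conifold}
Let $\varphi\in\PGL_2$ lie on at most one of these planes. The local monodromy of $\bV$ at $\varphi$ is unipotent, and is nontrivial if $\varphi$ lies on a plane. The periods of $\Omega$ over the locally invariant classes are holomorphic at $\varphi$ and define an immersion into projective space.
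\end{lemma}
\begin{proof}
A nonzero tangent vector to $\PGL_2$ fixes the $N$ roots of $\delta_1$ and moves some root of $\delta_2\circ\varphi$. Off the planes, the assertion follows from $(\ast)$ and the infinitesimal Torelli theorem.

Suppose $\varphi$ lies on a plane $\Pi$ with local equation $c=0$. The singularities of the fiber product are nodes, with local model $z_1z_2=s$, $z_3z_4=s-c$. Here $\Omega$ is a unit times $d\log z_1\wedge d\log z_3\wedge ds$. So the period of each vanishing sphere is a unit times $c$. In particular these spheres are nonzero in $H_3(X_u,\bQ)$, and the Picard--Lefschetz formula gives the claim on monodromy. The invariant classes are those orthogonal to the vanishing spheres. They are represented by cycles avoiding the nodes, so their periods are holomorphic.

It remains to treat the directions along $\Pi$. Take a simultaneous analytic small resolution over $\Pi$. Its members are Moishezon manifolds with trivial canonical bundle, so they satisfy Hodge decomposition and infinitesimal Torelli. Their Kodaira--Spencer map is injective by $(\ast)$. Their $3$-cycles can be moved off the exceptional curves, so their periods are among those considered above.
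\end{proof}

\subsection{The Tyurin locus}

\subsubsection{Anticanonical pairs}
Let $R^\infty$ be the set of $r$ that are not cones and have a smooth fiber $E$ at $s=\infty$. Near such a point choose a normal finite cover $\widetilde R$ carrying a simultaneous resolution. The form $\eta=\omega\wedge ds$ trivializes $K_S(E)$ on $S=S(r)$.

Let $\Lambda$ be the quotient of $H_2(S\setminus E,\bQ)$ by the classes of the fiber components of a general member. It has dimension $11-(13-N)=N-2$. Taking tubes embeds $H_1(E,\bQ)$ in $\Lambda$; the period of $\eta$ over a tube is $2\pi i$ times the corresponding period of $E$. For $\gamma\in\Lambda$ define holomorphic functions on $\widetilde R$ by
\[
m_j(\gamma)=\int_\gamma s^j\eta .
\]
Let $H$ be the three-dimensional group generated by the scalings and the stabilizer of $\infty$ in $\SL_2$. It multiplies $m_0$ by a nontrivial character. The remaining one-parameter subgroup of $\SL_2$, with generator $\xi$, replaces $\eta$ by $\eta/(1+\epsilon s)$. Hence
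\begin{equation}\label{eq:moments}
\xi^j m_0=(-1)^jj!\,m_j .
\end{equation}

\begin{lemma}\label{lem:pairs}
The fibers of $m_0:\widetilde R\to\Lambda_\bC^\vee$ have dimension at most two, and $m_0$ is a submersion on $R^\circ\cap R^\infty$.
\end{lemma}
\begin{proof}
Contraction with $\eta$ is an isomorphism
\[
H^1(T_S(-\log E))\cong H^1(\Omega_S^1(\log E))=\mathrm{Gr}_F^1H^2(S\setminus E).
\]
So the period map of the pair is an immersion on its Kuranishi space. Along a connected fiber of $m_0$ the pairs are therefore isomorphic. An isomorphism of pairs preserves the fibration, and after a translation it preserves the zero section. There are finitely many torsion sections. So the fiber lies in finitely many $H$-orbits, on which $m_0$ is not constant.

On $R^\circ$, the same isomorphism, $(\ast)$ and Lemma \ref{lem:disc} show that $\ker dm_0$ is a proper subspace of the tangent space of the $H$-orbit. Thus $dm_0$ has rank $N-2$.
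\end{proof}

\subsubsection{Gluing}
For $r=(A,B)$ put $r^{\mathrm{op}}(z)=(z^aA(1/z),z^bB(1/z))$. Given $r_1,r_2\in R^\infty$, with fibers $E_1,E_2$ at infinity, define
\begin{equation}\label{eq:glue}
u(r_1,r_2,t)=\big(r_1(s),\,r_2^{\mathrm{op}}(ts)\big).
\end{equation}
This identifies the two bases by $ts_1s_2=1$, so the construction is symmetric. It tends to a point of $\cT$ as $t\to0$. For small $t\ne0$, the fiber product of the resolved surfaces is smooth. Topologically it is the union of $(S_1\setminus E_1)\times E_2$ and $E_1\times(S_2\setminus E_2)$, glued over an annulus in the base. Let $T$ be the monodromy around $t=0$. With rational coefficients, put
\[
W=\Lambda_1\otimes H_1(E_2)+H_1(E_1)\otimes\Lambda_2\ \subset\ \Lambda_1\otimes\Lambda_2 .
\]

\begin{lemma}\label{lem:tyurin}
Products of cycles identify $W$ with $\ker(T-1)\subset H_3(X_u,\bQ)$. The operator $T-1$ is nonzero and has image in $H_1(E_1)\otimes H_1(E_2)\subset W$. The period of $c\in W$ is holomorphic at $t=0$, where it equals
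\begin{equation}\label{eq:limit}
\tfrac1{2\pi i}\big\langle c,\;m_0^{(1)}\otimes m_0^{(2)}\big\rangle .
\end{equation}
Here $m_0^{(i)}$ is the period vector of $(S_i,E_i)$.
\end{lemma}
\begin{proof}
Cycles in fibers vanish in $H_3(X_u,\bQ)$ by Lemma \ref{lem:coh}. The two pieces share the tubes over $H_1(E_1)\otimes H_1(E_2)$. With compatible orientations, the Mayer--Vietoris sequence therefore gives an exact sequence
\[
W\longrightarrow H_3(X_u,\bQ)\stackrel{\partial}{\longrightarrow}H_1(E_1)\otimes H_1(E_2).
\]
Let $\varpi_\alpha(z)$ be the period of $E(r_2^{\mathrm{op}}(z))$ over $\alpha\in H_1(E_2)$. For $\gamma\in\Lambda_1$,
\begin{equation}\label{eq:expansion}
\int_{\gamma\times\alpha}\Omega=\int_\gamma\varpi_\alpha(ts)\,\eta=\sum_{j\ge0}\frac{t^j}{j!}\,m_j(\gamma)\,\varpi_\alpha^{(j)}(0).
\end{equation}
This and its symmetric counterpart give \eqref{eq:limit}. By Lemma \ref{lem:pairs}, the function \eqref{eq:limit} is not identically zero if $c\ne0$, so $W$ injects. Its dimension is $4N-12$, so $\partial$ is onto. Finally $T$ is the Dehn twist along the annulus, and $Tc-c$ is, up to sign, the tube over $\partial c$.
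\end{proof}

\begin{lemma}\label{lem:arcs}
Consider an arc in $\olM$ centered in $\cT\setminus\cC$ and generically in $M$. After base change it has the form $u(r_1(\tau),r_2(\tau),t(\tau))$, with $r_i(0)\in R^\infty$ and $t(0)=0$.
\end{lemma}
\begin{proof}
Take a semistable lift. Its two discriminants remain coprime at $\tau=0$. Put a root of the first at $0$ and a root of the second at $\infty$. The lift now has the form \eqref{eq:glue} with $t=1$, and each $r_i(0)$ has a singular fiber at $0$ and a smooth fiber at $\infty$. If $r_i(0)$ is a cone, its vertex is $0$.

Let $\rho_\lambda$ multiply the coefficients of $s^{a-j}$ in $A$ and of $s^{b-j}$ in $B$ by $\lambda^j$. Applying $\rho_\lambda$ to either $r_i$ in \eqref{eq:glue} has the same effect, modulo $G$, as replacing $t$ by $\lambda t$. After base change write $r_i=\rho_{\tau^{e_i}}\hat r_i$ with $\hat r_i$ holomorphic and $\hat r_i(0)$ not a cone with vertex $0$. Then $\hat r_i(0)\in R^\infty$. We have $e_1+e_2>0$, since otherwise the limit would be stable.
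\end{proof}

\begin{prop}\label{prop:boundary}
Every Hodge correspondence satisfies $p^{-1}(\cC)=p'^{-1}(\cC)$ and $p^{-1}(\cT)=p'^{-1}(\cT)$.
\end{prop}
\begin{proof}
Call a point of $\olM$ \emph{infinite} if, for each dense open subset of $M$, it is the center of a curve germ meeting that subset and having monodromy of infinite order. By going-down, $p(z)$ is infinite if and only if $p'(z)$ is.

General points of $\cT$ and of each component of $\cC$ are infinite, by Lemmas \ref{lem:tyurin} and \ref{lem:conifold}. Outside $\cC\cup\cT$ the discriminants are coprime and neither $r_i$ is a cone. Simultaneous resolution gives a smooth family of fiber products there, so the monodromy is finite. Thus $\cC\cup\cT$ is the closure of the set of infinite points, and its two preimages agree. The components over $\cT$ and over $\cC$ are distinguished by their dimensions.
\end{proof}

\subsection{Special divisors}

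Call a prime divisor $F\not\subset\cC$ of $\olM$ \emph{special} if, on a local finite cover near a general point of $F$, the periods of a two-dimensional space of classes in $H_3(X_u,\bQ)$ vanish along $F$. This depends only on the variation $\bV$, which extends over such a cover. So Hodge correspondences take special divisors to special divisors.

Let $\cB\subset R$ be the closure of a component of the locus where two fibers of type $I_1$ merge into one of type $I_2$. It is a hypersurface, defined by a homogeneous $\SL_2$-invariant $I_{\cB}$. Let $\cB_i\subset\olM$ be the divisor $r_i\in\cB$. Invariants vanish on cones, so $\cB_i\supset\cT$. The divisor $\cB_i$ is special. Indeed, let $\gamma$ be the vanishing sphere over the segment joining the two merging roots $x,x'$. For every nonzero class $\alpha$ in the fiber of the other surface, the period of $\gamma\times\alpha$ is a unit times $x-x'$.

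\begin{prop}\label{prop:special}
A special divisor containing $\cT$ is defined by an invariant of $r_1$ alone or of $r_2$ alone.
\end{prop}
\begin{proof}
Let the divisor $F$ be defined by the irreducible bihomogeneous invariant $J$, and write
\[
J(u(r_1,r_2,t))=t^e\big(J_0(r_1,r_2)+O(t)\big),\qquad J_0\ne0.
\]

\emph{Step 1: the limit of $F$.} The polynomial $J_0$ is homogeneous for the action of $\rho_\lambda$ on each variable. If both degrees were zero, $J_0$ would be the value of $J$ on a pair of cones. This is zero because $F\supset\cT$. So one degree is positive, and $J_0$ vanishes on the linear space where both $r_i$ are cones with vertex $0$.

Let $V$ be a component of $\{J_0=0\}$ containing this space. Then the leading coefficients of $r_1,r_2$ vary freely on $V$. Cones have codimension $N-3\geq3$ in $R$, so a general point of $V$ lies in $R^\infty\times R^\infty$. We work in $\widetilde R_1\times\widetilde R_2\times\{|t|<\epsilon\}$, near a general point over $V\times\{0\}$, and write $V$ also for the divisor above $V$. Let $\widehat F$ be a local component of $t^{-e}J=0$. It meets $t=0$ along $V$.

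\emph{Step 2: the vanishing classes.} Let $K$ be the space of rational classes whose periods vanish identically on $\widehat F$. It has dimension at least two and is stable under a positive power of $T$, hence under $T-1$. By \eqref{eq:limit} and the freedom of the leading coefficients, $K$ meets $H_1(E_1)\otimes H_1(E_2)$ in zero. Lemma \ref{lem:tyurin} now gives $K\subset W$.

Choose independent $c,c'\in K$, and view them as bilinear forms on $\Lambda_{1,\bC}^\vee\times\Lambda_{2,\bC}^\vee$. Both vanish on the image of $V$, which has codimension at most one by Lemma \ref{lem:pairs}. So they have a common linear factor vanishing on that image. After exchanging the factors if necessary,
\[
c=\gamma\otimes\alpha,\qquad c'=\gamma\otimes\alpha',\qquad m_0(\gamma)|_V=0,
\]
with $\gamma\in\Lambda_1$ and $\alpha,\alpha'\in\Lambda_2$. Nonzero classes in $H_1(E_1)$ have nowhere zero periods, so $\gamma\notin H_1(E_1)$. Since $c,c'\in W$, the classes $\alpha,\alpha'$ form a basis of $H_1(E_2)$. Also $V$ lies over $V_1\times R$ for a hypersurface $V_1\subset R$.

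\emph{Step 3: $V_1$ is $\SL_2$-invariant.} Suppose not. Then $V_1$ meets $R^\circ$, where it is locally the smooth divisor $m_0(\gamma)=0$ by Lemma \ref{lem:pairs}. It is $H$-invariant, so $\xi$ is generically transverse to it. By \eqref{eq:moments}, $m_1(\gamma)\neq0$ at our point. By \eqref{eq:expansion}, the wedge product of the differentials of the periods of $c$ and $c'$ is
\[
m_1(\gamma)\,\big(\varpi_\alpha\varpi'_{\alpha'}-\varpi_{\alpha'}\varpi'_\alpha\big)(0)\;dm_0(\gamma)\wedge dt .
\]
The Wronskian is nonzero for general $r_2$. So the two periods cannot both vanish on the divisor $\widehat F$, a contradiction.

\emph{Step 4: conclusion.} Let $v$ be a local equation on $\widetilde R_1$ of the divisor over $V_1$. Write $m_0(\gamma)$ as $v^l$ times a unit. The vector field $\xi$ lifts to one tangent to $v=0$. By \eqref{eq:moments}, every $m_j(\gamma)$ is divisible by $v^l$. So \eqref{eq:expansion} is $v^l$ times a unit. Therefore $\widehat F=\{v=0\}$, and $F$ is the divisor $r_1\in V_1$.
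\end{proof}

\section{Computing the generic degree}\label{sec:degree}

\subsection{Rational Hodge structures}
Let $Z$ be a Hodge correspondence. Choose a very general point of $Z$, represented by $u=(r_1,r_2)$ and $u'=(r_1',r_2')$. Let $\iota,\iota':\bP^3\to\olM$ be the associated maps \eqref{eq:iota}. Let $Z_0$ be the normalization of a component of $\bP^3\times_{\olM}Z$ through the point given by $\varphi=\mathrm{id}$. It is finite and surjective over $\bP^3$.

\begin{prop}\label{prop:fibers}
We have $p'(Z_0)=\iota'(\bP^3)$.
\end{prop}
\begin{proof}
Let $J$ be an $\SL_2$-invariant on $R$ of the same degree as a power $I_{\cB}^m$. Evaluating $J/I_{\cB}^m$ on the first member of a pair gives a regular function on $\olM\setminus\cB_1$. We claim that its pullback $h$ to $Z_0$ by $p'$ has no poles.

Each component of $p'^{-1}(\cB_1)$ maps onto $\cB_1\supset\cT$. By Proposition \ref{prop:boundary}, its image under $p$ is a special divisor containing $\cT$. By Proposition \ref{prop:special} this divisor misses $\iota(\PGL_2)$, since $r_1$ and $r_2$ are general. So any pole of $h$ lies over the quadric $\det\varphi=0$.

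Take a general arc in $Z_0$ through a very general point of a divisor over the quadric. Along its first projection, Lemma \ref{lem:tyurin} applies at a very general point of $R^\infty\times R^\infty$. Hence the ratio of the periods of any two nonzero monodromy invariant classes has a finite nonzero limit. The same then holds for the second projection, after base change.

The second projection is centered in $\cT\setminus\cC$. Write it as in Lemma \ref{lem:arcs}, with first member $\hat r_1(\tau)$. Suppose that $\hat r_1(0)\in\cB$. The vanishing sphere along a branch of $\cB$ through this point is a nonzero class $\gamma$ with $m_0(\gamma)=0$ at $\hat r_1(0)$. The period of the invariant class $\gamma\times\alpha$ then tends to zero, while that of a tube over a product cycle does not. This contradicts the previous paragraph. So $I_{\cB}(\hat r_1(0))\ne0$, and $h$ is bounded along the arc.

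The claim follows, and $h$ is constant because $Z_0$ is projective. The same holds for the second member of the pair. These functions separate the orbits in $R^\circ$, which are stable. Thus along $p'(Z_0)\cap M$ the two members stay in the orbits of $r_1'$ and $r_2'$. This gives $p'(Z_0)\subset\iota'(\bP^3)$, and both sides have dimension three.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
The isogenies \eqref{eq:fricke} identify the systems $\bW$ of the four threefolds. By Lemma \ref{lem:coh}, their rational Hodge structures are isomorphic.

For the converse, keep the notation above. By Proposition \ref{prop:fibers}, some component of $(\iota\times\iota')^{-1}(Z)$ dominates $Z_0$. Let $Z_1$ be its normalization, with projections $f,f':Z_1\to\bP^3$. Both are finite. By Proposition \ref{prop:boundary} they give the same preimage of the quadric, and the same preimage of the union of the planes.

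We show that $f$ and $f'$ are \'etale over $\PGL_2$. Let $z$ be a general point of a prime divisor not lying over the quadric. Lemma \ref{lem:conifold} gives immersions $\Phi$ and $\Phi'$ near $f(z)$ and $f'(z)$. The local monodromies are unipotent, so their invariants do not change on finite covers. The isomorphism of variations therefore identifies the targets of $\Phi$ and $\Phi'$ so that $\Phi f=\Phi'f'$. As $f$ and $f'$ are open, $f'$ is the composite of $f$ with a local isomorphism. The map $(f,f')$ is generically injective, so $f$ and $f'$ are local isomorphisms at $z$. Purity of the branch locus proves the assertion.

The universal cover of $f^{-1}(\PGL_2)$ is thus identified with $\SL_2$ in two ways. The normalization of $\bP^3$ in $\SL_2$ is the smooth quadric $\{\det\varphi=w^2\}\subset\bP^4$. Since $f$ and $f'$ are finite, the two identifications differ by an automorphism $\psi$ of this quadric preserving $w=0$. So $\psi$ belongs to the orthogonal group of the determinant:
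\[
\psi(\varphi)=\alpha\varphi\beta^{-1}\quad\text{or}\quad\psi(\varphi)=\alpha\varphi^{-1}\beta^{-1},\qquad\alpha,\beta\in\SL_2 .
\]
It carries $\Pi_{xy}$ to $\Pi_{\beta x,\alpha y}$ in the first case and to $\Pi_{\beta y,\alpha x}$ in the second. It also carries the planes of $u$ to those of $u'$. Evaluate at the point of $Z_1$ over $\varphi=\mathrm{id}$ that maps to $([u],[u'])$. We find that an automorphism of $\bP^1$ takes the two sets of critical values of $u$ to those of $u'$, possibly in the opposite order.

By Lemma \ref{lem:disc}, up to $G$ and exchange, $r_i'\in\{r_i,r_i^*\}$ for $i=1,2$. The two involutions $r_i\mapsto r_i^*$ and the exchange generate a finite group of automorphisms of $\olM$. A very general point of the irreducible variety $Z$ lies on the graph of one of them, so $Z$ is that graph. As noted in Section \ref{sec:finite}, every pair in the theorem lies on some Hodge correspondence. This completes the proof.
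\end{proof}

For $n=1$ the four threefolds define the same point of $\cM$, and Theorem \ref{thm:degree} follows. From now on $n\in\{2,3\}$, and $u^*=(r_1^*,r_2^*)$.

\subsection{Integral Hodge structures}
Write $H_u=H^3(X_u,\bZ)/\mathrm{torsion}$.

\begin{lemma}\label{lem:end}
For very general $u$, every endomorphism of the Hodge structure $H^3(X_u,\bQ)$ is a rational scalar.
\end{lemma}
\begin{proof}
The endomorphism remains Hodge on a neighborhood of $u$, and acts on $\Omega$ by a constant $c$. So it acts by $c$ on the span of all analytic continuations of $\Omega$. Continuing around a collision of two $I_1$ fibers shows that this span contains a nonzero rational vanishing class. Hence $c\in\bQ$. The span contains $F^2$, because the family is locally complete. The endomorphism therefore equals $c$ on $F^2\oplus\overline{F^2}$.
\end{proof}

The isogeny on one factor multiplies the cup product by $n$. Since $n$ is not a square up to sign, Lemma \ref{lem:end} shows that $H_u$ is not Hodge isometric to $H_{(r_1^*,r_2)}$ or to $H_{(r_1,r_2^*)}$.

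\begin{prop}\label{prop:dual}
The polarized integral variations $H_u$ and $H_{u^*}$ over $U$ are isomorphic.
\end{prop}
\begin{proof}
Let $\pi:X_u\to\bP^1$ be the fibration, and put $X^\circ=\pi^{-1}(C)$. A singular fiber of $\pi$ is homeomorphic to the product of a circle with the mapping torus of a translation on a curve of type $I_1$ or $I_n$. This translation is trivial on $H^0$ and $H^1$ and permutes a basis of $H^2$. So the fiber has torsion-free cohomology. By Lemma \ref{lem:coh}, $H^3(X_u,\bZ)$ restricts to zero on it. Therefore $H^3_c(X^\circ,\bZ)\to H^3(X_u,\bZ)$ is onto.

The group $H^2_c(C,R^1\pi_*\bZ)$ is finite. By the Leray spectral sequence,
\[
H_u=\mathrm{Im}\big(H^1_c(C,R^2\pi_*\bZ)\to H^1(\bP^1,j_*j^*R^2\pi_*\bQ)\big).
\]
The cup product is induced by the intersection form of the fibers. The Hodge structure is determined by the variation on $C$ \cite{Zuc79}. It remains to identify the systems $R^2\pi_*\bZ$ of $X_u$ and $X_{u^*}$ over $C$.

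A smooth fiber of $\pi$ is $\mathsf A=(E_1\times E_2)/\langle(P_1,P_2)\rangle$. Choose symplectic bases $e_i,f_i$ of $H_1(E_i,\bZ)$ with $P_i=e_i/n$. The lattice of $\mathsf A$ is generated by these and $(e_1+e_2)/n$. Take its dual for the product polarization and divide by $n$. The result is generated by
\[
e_1/n,\quad f_1,\quad e_2/n,\quad f_2,\quad (f_1-f_2)/n .
\]
By \eqref{eq:fricke} this is the lattice of the fiber $\mathsf A^*$ of $X_{u^*}$, up to the automorphism $-1$ of the second curve. So $\mathsf A^*$ is the dual of $\mathsf A$, compatibly in families. Poincar\'e duality now gives a Hodge isometry
\[
H^2(\mathsf A^*,\bZ)=\textstyle\bigwedge^2H_1(\mathsf A,\bZ)(-2)\cong H^2(\mathsf A,\bZ),
\]
as observed by Shioda \cite{Shi78}.
\end{proof}

\subsection{Birational types}

\begin{prop}\label{prop:nonbir}
For very general $u$, the threefolds $X_u$ and $X_{u^*}$ are not birational.
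\end{prop}
\begin{proof}
A birational map would lift to the universal covers $\widetilde X_u$ and $\widetilde X_{u^*}$. Birational Calabi--Yau threefolds have isomorphic Hodge structures on $H^3$ \cite{Kol89}. Cancel the common summand $H^3(X_u,\bQ)$ in \eqref{eq:cover}. The involution $r\mapsto r^*$ exchanges the positions of the $I_1$ and $I_n$ fibers. Hence each curve $E_x$ attached to an $I_n$ fiber of $u$ is isogenous to a curve $E_{x'}$ attached to an $I_1$ fiber of $u$.

Since $u$ is very general, the corresponding modular equation between $j(E_x)$ and $j(E_{x'})$ holds identically as $\varphi$ varies in \eqref{eq:iota}. Move to a general point of a plane where $x$ meets an $I_n$ fiber of the other surface. Then $j(E_x)$ has a pole, whereas every $E_{x'}$ stays smooth. This is a contradiction.
\end{proof}

Together with Theorem \ref{thm:rational} and the previous subsection, this proves parts (1) and (2) of Theorem \ref{thm:degree}.

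\subsection{The monodromy group}
It remains to prove part (3). Let $\rho$ be the representation of $\pi_1(U)$ on $H_u$. Let $\mathsf P$ be the permutation representation over $\bF_n$ on the $2N$ critical values. We compute the class of $H_u/nH_u$ in the Grothendieck group, where it does not depend on the choice of invariant lattice.

Because of the sections $P_i$ and the Weil pairing, the integral form of $\bW$ reduces modulo $n$ to an iterated extension of four trivial systems. The class of $R\Gamma_c(C,\bF_n)$ is $2-[\mathsf P]$. So $H^1_c(C,\bW)$ has reduction $4[\mathsf P]-8$. The kernel of its surjection onto $H^1(\bP^1,j_*\bW)$ is the sum of the stalks of $j_*\bW$ at the critical values, with reduction $2[\mathsf P]$. Hence
\[
[H_u/nH_u]=2[\mathsf P]-8 .
\]

The critical values fall into four sets, the roots of $A_i^{k/2}\pm B_i$. Two roots in one set can collide while all other roots stay distinct, and $\pi_1(U)$ acts through the product of the four symmetric groups. Each set contributes one nontrivial composition factor. It is the two-dimensional representation of $\mathfrak S_4$ over $\bF_2$ if $n=2$, and the sign of $\mathfrak S_3$ if $n=3$. These four factors are pairwise non-isomorphic.

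Suppose that a very general $u$ has the same image as $u^*$ in $\Gamma\backslash D$. Then parallel transport along some path from $u$ to $\sigma(u)$ is a Hodge isometry, where $\sigma$ is either $u\mapsto u^*$ or its composite with the exchange. By Lemma \ref{lem:end}, this transport is a scalar multiple of the global isomorphism $\bV\cong\sigma^*\bV$ given by Proposition \ref{prop:dual}. The automorphism $\sigma_*$ of $\pi_1(U)$ defined by this path therefore satisfies $\rho\circ\sigma_*=\rho$. So it fixes every composition factor of $H_u/nH_u$.

However, $\sigma$ moves each of the four sets of critical values, and hence each of the four nontrivial factors. This contradiction completes the proof of Theorem \ref{thm:degree}. \qed

\end{document}
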